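\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\mc}{\mathfrak{m}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Formal solutions for iterated collapsing of $G_2$-metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Yang Li's theorem that a weighted maximal submanifold in $H^2(K3)$ extends to a unique gauge fixed formal power series solution of the Apostolov-Salamon equations. We eliminate the length of the circle and discard the monopole equation. The remaining system has a regular adiabatic limit, whose linearisation is block triangular.
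\end{abstract}

\section{Introduction}

This paper gives a simpler proof of the main theorem of Li \cite[Theorem 3.4]{Li}. The theorem concerns $G_2$-metrics on a circle bundle over a K3 fibration, collapsing to a surface $S$ with boundary. It says that a solution $H:S\to H^2(K3)$ of the weighted maximal submanifold equation extends, uniquely after gauge fixing, to a formal solution of the Apostolov-Salamon equations \cite{AS} in the collapsing parameter $\epsilon$. The precise statement is Theorem \ref{main}.

The original proof is the only one we know. At each order it passes through six interlocking stages: it solves a Calabi-Yau monopole system, deforms the $SU(3)$-structure in four rounds, and corrects $H$. Along the way it amends terms of the previous order, repeats earlier stages, and carries an auxiliary inductive hypothesis. Three observations replace all this by the inversion of one linear operator:

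\begin{itemize}
\item The length of the circle is an algebraic function of the other unknowns, and the monopole equation follows from the other equations. Neither has to be solved for.

\item With suitable powers of $\epsilon$ attached to the unknowns, the system is regular at $\epsilon=0$, and its linearisation is \textbf{block triangular}. Two diagonal blocks are inverted by Hodge theory on the fibres, and the third by a Dirichlet problem on $S$. The blocks below the diagonal are never computed. The same blocks give the leading order solution and uniqueness.

\item Only two obstructions are not visibly zero. Both vanish by the pointwise identity that makes the monopole equation redundant.
\end{itemize}

Several ingredients come from earlier work:

\begin{itemize}
\item The gauge conditions, the use of the Hodge theory in Lemma \ref{hodge}, and the sign of the second variation of weighted area are from \cite{Li}. Our Lemma \ref{identity} keeps the error terms in \cite[Proposition 3.9]{Li}, and is mainly used in the opposite direction. That the monopole equation can be recovered from the others already appears in \cite[section 3.2]{KMPT}.

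\item The model for the theorem is Donaldson's formal solution for coassociative K3 fibrations \cite{Donaldson}, which also separates fibrewise equations from an equation on the base, and uses an identity expressing diffeomorphism invariance.

\item Foscolo-Haskins-Nordstr\"om \cite{FHN} add auxiliary unknowns to the Apostolov-Salamon equations and then show that they vanish. Our function $P$ plays this role. Taking a symplectic form and a closed 3-form as the primary data is the viewpoint of Type IIA geometry \cite{FPPZ}.
\end{itemize}

No result of \cite{Li} is assumed. We use Hitchin's linear algebra of 3-forms, standard linear elliptic theory, and, only to construct the K3 fibres, the Torelli theorem and Yau's theorem.

\section{Local differential geometry}

\subsection{Apostolov-Salamon equations}

A real 3-form $\rho$ on an oriented 6-manifold is \textbf{definite} if pointwise it is the imaginary part of a form $\Psi=\hat\rho+i\rho=\zeta_1\wedge\zeta_2\wedge\zeta_3$ with $\hat\rho\wedge\rho>0$. By Hitchin \cite{Hitchin}, the definite forms make up an open $GL^+(6,\R)$-orbit, and $\hat\rho$ is a smooth function of $\rho$, homogeneous of degree one. Let $J$ be the almost complex structure for which $\Psi$ has type $(3,0)$. By the Leibniz rule, a first variation $\delta\Psi$ has type $(3,0)+(2,1)$. No nonzero real form has this type, so this property determines $\delta\hat\rho$ from $\delta\rho$. From $\Psi\wedge\iota_v\Psi=0$ and $\iota_{Jv}\Psi=i\,\iota_v\Psi$ we get
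\begin{equation}\label{contract}
\hat\rho\wedge\iota_v\rho=-\tfrac12\iota_v(\hat\rho\wedge\rho),\qquad
\rho\wedge\iota_v\rho=-\tfrac12\iota_{Jv}(\hat\rho\wedge\rho).
\end{equation}

The \textbf{Apostolov-Salamon equations} express that the circle invariant $G_2$-structure $\epsilon\vartheta_\epsilon\wedge\omega_\epsilon+h_\epsilon^{3/4}\re\Omega_\epsilon$ is torsion free. Together with the $SU(3)$-structure conditions, they read
\begin{equation}\label{AS}
\begin{cases}
d\omega_\epsilon=0,\qquad d(h_\epsilon^{1/4}\im\Omega_\epsilon)=0,\qquad
d(h_\epsilon^{3/4}\re\Omega_\epsilon)=-\epsilon\, d\vartheta_\epsilon\wedge\omega_\epsilon,\\
\frac12dh_\epsilon\wedge\omega_\epsilon^2=\epsilon h_\epsilon^{1/4}d\vartheta_\epsilon\wedge\im\Omega_\epsilon,\\
\omega_\epsilon\wedge\Omega_\epsilon=0,\qquad \omega_\epsilon^3=\frac32\re\Omega_\epsilon\wedge\im\Omega_\epsilon.
\end{cases}
\end{equation}
The second line is the \textbf{monopole equation}. Put
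\[
\omega=\omega_\epsilon,\qquad F=d\vartheta_\epsilon,\qquad k=h_\epsilon^{1/2},\qquad h_\epsilon^{1/4}\Omega_\epsilon=\epsilon(\hat\rho+i\rho).
\]
We regard the last equation of (\ref{AS}) as the definition of $k$:
\begin{equation}\label{k}
k\,\omega^3=\tfrac32\epsilon^2\hat\rho\wedge\rho.
\end{equation}
Since $\omega\wedge\Psi$ has type $(3,2)$, it vanishes if its imaginary part does. So for closed $\omega$ and $\rho$, the system (\ref{AS}) is the vanishing of
\[
A=\epsilon^{-1}\omega\wedge\rho,\qquad B=d(k\hat\rho)+F\wedge\omega,\qquad
\M=\epsilon^{-2}k\,dk\wedge\omega^2-F\wedge\rho.
\]

\begin{lem}\label{identity}
If $d\rho=0$, then for every vector field $v$,
\[
B\wedge\iota_v\rho+\M\wedge\iota_v\omega=\epsilon A\wedge\iota_vF.
\]
In particular, $A=B=0$ implies $\M=0$.
\end{lem}

\begin{proof}
The form $d\hat\rho=d\Psi$ is real and has type $(3,1)+(2,2)$, so it has type $(2,2)$. Hence $d\hat\rho\wedge\iota_v\rho=0$. By (\ref{contract}) and (\ref{k}),
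\[
d(k\hat\rho)\wedge\iota_v\rho=-\tfrac12v(k)\,\hat\rho\wedge\rho=-\tfrac13\epsilon^{-2}k\,v(k)\,\omega^3=-\epsilon^{-2}k\,dk\wedge\omega^2\wedge\iota_v\omega.
\]
Contracting $v$ into the vanishing 7-form $F\wedge\omega\wedge\rho$ gives
\[
F\wedge\omega\wedge\iota_v\rho-F\wedge\rho\wedge\iota_v\omega=\omega\wedge\rho\wedge\iota_vF.
\]
Add the two equations. The last claim holds because $\omega$ is nondegenerate.
\end{proof}

\subsection{Adiabatic data}\label{data}

Let $\Lambda$ be the K3 lattice, of signature $(3,19)$. Fix $\kappa\in\Lambda_\R$ and $e\in2\pi\Lambda$ with $\kappa\cdot\kappa=1$ and $e\cdot\kappa=0$; these are $[\omega_y]$ and $[d\vartheta]$ in \cite{Li}. Let $S$ be a compact connected oriented surface with nonempty smooth boundary, and let $H:S\to\kappa^\perp$ be a smooth map inducing a Riemannian metric $g$. We assume that
\[
h=2e\cdot H+c>0
\]
for a constant $c$, which covers both cases $e\neq0$ and $e=0$ of \cite{Li}. Put $\omega_S=h^{-1/2}\vol_g$. The \textbf{weighted maximal submanifold equation} is
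\begin{equation}\label{wms}
d(h^{1/2}*dH)=e\,\omega_S.
\end{equation}
A vector is \textbf{normal} if it is orthogonal to $\kappa$ and to the image of $dH$. The normal bundle is negative definite. We assume that $H$ \textbf{avoids excess $(-2)$-classes}: no class of square $-2$ in $\Lambda$ is normal at any point.

Marked K3 surfaces with a K\"ahler class have a fine moduli space. The period map identifies it with the space of pairs consisting of an oriented positive 2-plane in $\Lambda_\R$ and a positive vector orthogonal to it, such that no $(-2)$-class is orthogonal to both \cite[chapter VIII, sections 12 and 14]{BHPV}. Each K\"ahler class contains a unique Ricci flat K\"ahler form \cite{Yau}, which varies smoothly in families by the implicit function theorem. Pulling back the universal family gives a marked K3 fibration $N\to S$. We write $X$ for a fibre. In an oriented conformal coordinate $z=y_1+iy_2$, the fibres carry Ricci flat K\"ahler forms $\omega_y$ and holomorphic 2-forms $\sigma=\sigma_2+i\sigma_1$ with
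\[
[\omega_y]=\kappa,\qquad[\sigma_j]=\partial_jH,\qquad\sigma_i\wedge\sigma_j=g_{ij}\,\omega_y^2.
\]
The Leray spectral sequence gives $H^2(N,\Z)=\Lambda$, so $e/2\pi$ determines a circle bundle over $N$.

\subsection{Forms on the K3 fibration}

Forms pulled back from $S$ are called \textbf{basic}. Let $\F^1$ and $\F^2$ be the ideals generated by basic 1-forms and basic 2-forms, and let $\equiv$ denote equality modulo $\F^2$. Thus $\F^1$ consists of the forms vanishing on the fibres, and $\F^1\wedge\F^2=0$. We define fibrewise forms, the \textbf{components} of $\alpha$, by
\begin{gather*}
\alpha\equiv dy_1\wedge\alpha_1+dy_2\wedge\alpha_2=\im(dz\wedge\alpha'),\quad\alpha'=\alpha_2+i\alpha_1,\qquad\text{for }\alpha\in\F^1,\\
\alpha=\omega_S\wedge\alpha''\qquad\text{for }\alpha\in\F^2.
\end{gather*}
With $d_X$ the fibrewise differential, $(d\alpha)'=-d_X\alpha'$ and $(d\alpha)''=d_X\alpha''$ respectively. When the components are closed 2-forms, their classes define a $\Lambda_\R$-valued form $[\alpha]$ on $S$. For a 2-form $\alpha$ closed on the fibres we put $[\alpha]=[\alpha|_X]$. In a local trivialisation one sees that $[d\alpha]=d[\alpha]$. \textbf{Mean zero} always refers to the fibrewise integral against $\omega_y^2$. The fibrewise Hodge theory below depends smoothly on the point of $S$.

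\begin{lem}\label{hodge}
On each fibre the following hold for complex valued forms.
\begin{enumerate}
\item[(a)] Write the self dual part of a 2-form as $p\sigma+q\bar\sigma+s\omega_y$. This identifies exact 2-forms with triples $(p,q,s)$ of mean zero. For a harmonic form $p,q,s$ are constant.
\item[(b)] Every closed 3-form is $dp\wedge\sigma+dq\wedge\bar\sigma+ds\wedge\omega_y$ for unique functions $p,q,s$ of mean zero.
\end{enumerate}
\end{lem}

\begin{proof}
On a closed oriented 4-manifold, the Hodge decomposition shows that projection maps the exact 2-forms bijectively onto the self dual forms orthogonal to the harmonic ones, and likewise for anti-self-dual forms. Here the self dual harmonic forms are spanned by $\sigma,\bar\sigma,\omega_y$, which gives (a). Since $b_3(X)=0$, a closed 3-form is $d\chi$. Subtracting a closed form, we can make $\chi$ self dual, and then $\chi$ is unique up to a harmonic form. This gives (b).
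\end{proof}

\begin{lem}\label{leray}
\begin{enumerate}
\item[(a)] A closed 2-form in $\F^1$ is uniquely a basic form plus $da$, where $a\in\F^1$ has components of mean zero. A closed 3-form in $\F^2$ is $du\wedge\omega_S$ for a unique $u$ of mean zero.
\item[(b)] Let $\xi:S\to\Lambda_\R$. Any closed components with class $d\xi$ are those of an exact 3-form in $\F^1$. Every closed 3-form in $\F^1$ with class $d\xi$ is exact.
\item[(c)] The family $\omega_y$ extends to a closed 2-form $\varpi_0$ on $N$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from $b_1(X)=0$. For (b), take a 2-form $\chi$ closed on the fibres with $[\chi]=\xi$. Then $d\chi\in\F^1$ has class $d\xi$, and adding elements of $\F^1$ to $\chi$ changes the components of $d\chi$ by arbitrary exact forms. The second claim then follows from (a). For (c), the same argument gives an extension $\chi$ of $\omega_y$ with $d\chi\in\F^2$. By (a), $d\chi=d(u\omega_S)$, and we take $\varpi_0=\chi-u\omega_S$.
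\end{proof}

We fix $\varpi_0$, and orient $N$ by $\omega_S\wedge\varpi_0^2$. For a real 1-form or 3-form $\alpha$ on an almost complex surface, let $I\alpha$ be the real form such that $I\alpha+i\alpha$ has type $(1,0)$ or $(2,1)$ respectively.

\begin{lem}\label{algebra}
Let $r\in\F^1$ be a 3-form such that $\gamma_{ij}=r_i\wedge r_j/\omega_y^2$ is positive definite, and regard $\gamma$ pointwise as a metric on $TS$. Then $r$ is definite, the fibres are $J$-complex, and $J|_X$ depends only on $r$ modulo $\F^2$. Moreover
\begin{equation}\label{hat}
\hat r\equiv-*_\gamma r,\qquad\hat r\wedge r=2\vol_\gamma\wedge\varpi_0^2,\qquad
\widehat{r+\omega_S\wedge\alpha}=\hat r+\omega_S\wedge I\alpha,
\end{equation}
where $*_\gamma$ acts on the factor $T^*S$. Any variation $\dot r$ satisfies $(\delta\hat r)|_X=I(\dot r|_X)$.

If $r'=\sigma$, $\dot r\in\F^1$, and $\dot r'$ has self dual part $p\sigma+q\bar\sigma+s\omega_y$, then
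\begin{equation}\label{varhat}
(\delta\hat r)'=i(\dot r'-2q\bar\sigma),\qquad
\delta(\hat r\wedge r)=2(\re p)\,\hat r\wedge r,\qquad
r\wedge\dot r=-(\im p)\,\hat r\wedge r.
\end{equation}
\end{lem}

\begin{proof}
Work at a point, in oriented coordinates with $\gamma_{ij}=\delta_{ij}$. Then $r'\wedge r'=0$ and $r'\wedge\overline{r'}=2\omega_y^2$, so $r'=\zeta_1\wedge\zeta_2$ for a complex coframe of the fibre. Extend the $\zeta_j$ to $TN$. Adding multiples of $d\bar z$ to them changes $\Psi=dz\wedge\zeta_1\wedge\zeta_2$ by an arbitrary form $\omega_S\wedge(I\alpha+i\alpha)$. So we can arrange $\im\Psi=r$, and read off the claims up to (\ref{hat}). Since $\delta\Psi$ has type $(3,0)+(2,1)$, its restriction to the fibre has type $(2,1)$, which is the formula for $(\delta\hat r)|_X$.

For (\ref{varhat}), extend fibrewise forms to $TN$ preserving their type. The form
\[
dz\wedge(\dot r'-q\bar\sigma)-\bar q\,d\bar z\wedge\sigma
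\]
has type $(3,0)+(2,1)$, and its imaginary part is $\dot r$ modulo $\F^2$. By (\ref{hat}), the $\F^2$ term does not affect (\ref{varhat}), so we may take this form as $\delta\Psi$. Its real part is $\re(dz\wedge(\dot r'-2q\bar\sigma))$, giving the first formula. The other two see only its $(3,0)$ part $p\Psi$.
\end{proof}

\section{Formal power series solution}

\subsection{Gauge conditions and the theorem}

All power series have coefficients smooth up to the boundary, and a superscript $(n)$ denotes the coefficient of $\epsilon^n$. We consider series
\begin{equation}\label{series}
h_\epsilon=h+O(\epsilon),\qquad\omega_\epsilon=\omega_S+O(\epsilon),\qquad
h_\epsilon^{1/4}\im\Omega_\epsilon=\epsilon\rho=\epsilon\rho^{(0)}+O(\epsilon^2),
\end{equation}
where $\rho^{(0)}\in\F^1$ has component $\sigma$, together with a connection $\vartheta_\epsilon$ given by a power series. Nonlinear expressions such as $\hat\rho$ are defined by Taylor expansion. Identities such as Lemma \ref{identity} remain valid, as one sees by truncating and comparing Taylor coefficients.

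The \textbf{gauge fixing and normalisation conditions} of \cite{Li} are:
\begin{enumerate}
\item[(G1)] $\omega|_X=\epsilon\omega_y$.
\item[(G2)] $\rho=r+\epsilon\,d(f\varpi_0)$ for a function $f$ and some $r\in\F^1$ with $[r]=dH_\epsilon$, where $H_\epsilon-H=O(\epsilon)$ is normal and vanishes on $\partial S$.
\item[(G3)] $\rho^{(0)}\wedge\rho$ is a basic function times $\omega_S\wedge\varpi_0^2$.
\item[(G4)] $\int_Nh_\epsilon\omega^3=3\epsilon^2\int_Sh\,\omega_S$.
\end{enumerate}
Section \ref{comparison} compares this formulation with the original one.

\begin{thm}[Li]\label{main}
Let $H$ be a solution of (\ref{wms}) as in section \ref{data}, avoiding excess $(-2)$-classes. Then (\ref{AS}) has a formal solution of the form (\ref{series}) satisfying (G1)--(G4). The series $h_\epsilon,\omega_\epsilon,\Omega_\epsilon,H_\epsilon$ and $d\vartheta_\epsilon$ are unique.
\end{thm}

\subsection{The limiting system}

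Fix the curvature $F_0$ of some connection, and a linear map $\varphi\mapsto\tilde\varphi$ extending families of exact 2-forms on the fibres to exact 2-forms on $N$. We write
\begin{equation}\label{ansatz}
\omega=\nu+\epsilon\varpi,\qquad\rho=r+\epsilon\,d(f\varpi_0),\qquad F=\Phi+\epsilon^{-1}\beta,
\end{equation}
with $\varpi=\varpi_0+da$ and $\Phi=F_0+\tilde\varphi$. The unknown $w=(\nu,a,r,f,\beta,\varphi)$ is a power series in the affine space defined as follows:
\begin{itemize}
\item $\nu$ is a basic 2-form, and $a\in\F^1$ is a 1-form with components of mean zero.
\item $r\in\F^1$ is a closed 3-form with $[r]=d(H+\xi)$, where $\xi$ is normal and vanishes on $\partial S$. The function $f$ has mean zero.
\item $\beta\in\F^1$ is a closed 2-form, and $\varphi$ is a family of exact 2-forms on the fibres.
\end{itemize}
Call $w$ \textbf{admissible} if $\nu^{(0)}=\omega_S$, $(r^{(0)})'=\sigma$ and $\beta^{(0)}=0$. Then $\omega$ and $\rho$ are closed, and (G1) and (G2) hold. Also $F$ has no pole, and $F-F_0$ is exact by Lemma \ref{leray}(a) and $H^2(S)=0$. Hence $F$ is the curvature of a connection.

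Conversely, by Lemma \ref{leray}(a) every solution in Theorem \ref{main} comes from an admissible $w$, provided that $f$ can be given mean zero. For this, note that (G1), (G2) and $\kappa\cdot dH_\epsilon=0$ imply
\begin{equation}\label{meanA}
\int_XA=\epsilon\,d\int_Xf\omega_y^2.
\end{equation}
So for a solution the mean of $f$ is constant on $S$, and can be subtracted.

Define the \textbf{error} $R(w)=(A,B,C,G,V)$, where
\[
C=\epsilon^{-1}B|_X,\qquad V=\frac1{3\epsilon^2}\int_Nk^2\omega^3-\int_Sh\,\omega_S,
\]
and $G$ is the mean zero part of the function $\rho^{(0)}\wedge\rho/(\omega_S\wedge\varpi_0^2)$. In $G$ we treat $\rho^{(0)}$ as a fixed form.

We have $\nu\wedge\nu=\nu\wedge r=\nu\wedge\beta=0$ and $\hat r|_X=0$. So substituting (\ref{ansatz}) produces no negative powers: $R(w)=\sum_{j\geq0}\epsilon^jR_j(w)$, where each $R_j$ is a smooth expression in $w$ that does not involve $\epsilon$. By Lemma \ref{algebra}, the \textbf{limiting system} $R_0$ is
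\begin{equation}\label{limit}
\begin{cases}
A_0=\varpi\wedge r+\nu\wedge df\wedge\varpi_0,\\
B_0=d(k\hat r)+\Phi\wedge\nu+\beta\wedge\varpi,\\
C_0=d_X\big(k\,I(d_Xf\wedge\omega_y)\big)+\Phi|_X\wedge\omega_y,\\
G_0=\text{mean zero part of }\rho^{(0)}\wedge r/(\omega_S\wedge\varpi_0^2),\\
V_0=\int_Nk^2\nu\wedge\varpi_0^2-\int_Sh\,\omega_S,
\end{cases}
\end{equation}
where $k$ now stands for its limit, defined by $k\,\nu\wedge\varpi_0^2=\frac12\hat r\wedge r$. At the leading term of an admissible series, (\ref{hat}) gives $k=h^{1/2}$, in agreement with (\ref{series}).

By Lemma \ref{identity}, Theorem \ref{main} is thus reduced to showing that \emph{$R(w)=0$ has exactly one admissible solution}. If $L$ is the derivative of $R_0$ at $w^{(0)}$, then
\begin{equation}\label{taylor}
R(w+\epsilon^n\dot w)=R(w)+\epsilon^nL\dot w+O(\epsilon^{n+1}),\qquad n\geq1.
\end{equation}
We write $L\dot w=(\dot A,\dot B,\dot C,\dot G,\dot V)$. Choose the lifts in Lemma \ref{leray}(b) linearly. By Lemma \ref{leray} and the Hodge decomposition of $\dot r'$, the space of increments $\dot w$ is the direct sum of three subspaces, in which unlisted entries are zero:
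\begin{itemize}
\item $W_1$: $\dot r$ is the lift of exact components, and $\dot\beta=d\theta$, where $\theta\in\F^1$ has components of mean zero.
\item $W_2$: $\dot r$ is the lift of the harmonic components with class $d\xi$, and $\dot\nu,\dot\beta$ are basic.
\item $W_3$: $\dot r=du\wedge\omega_S$ with $u$ of mean zero, and $\dot a,\dot f,\dot\varphi$ are arbitrary.
\end{itemize}
The next three sections show that $L$ is triangular for this splitting. In them $w^{(0)}$ is the leading term of any admissible series.

\subsection{Linearisation I: deforming the fibres}

\begin{lem}\label{one}
The map $L_1\dot w=(\dot A\bmod\F^2,\ \dot B\bmod\F^2,\ \dot G)$ vanishes on $W_2\oplus W_3$ and is injective on $W_1$. Let $A_*$ be a 5-form with $\int_XA_*=0$, let $B_*\in\F^1$ be a closed 4-form, and let $G_*$ have mean zero. Then there are $\dot w\in W_1$ and a real function $P$ of mean zero with
\[
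A_*+\dot A\equiv0,\qquad B_*+\dot B\equiv dP\wedge\rho^{(0)},\qquad G_*+\dot G=0.
\]
\end{lem}

\begin{proof}
For any increment, let $p\sigma+q\bar\sigma+s\omega_y$ be the self dual part of $\dot r'$. By (\ref{varhat}), $\dot k=k(2\re p-\dot\nu/\omega_S)$ and
\[
\big(\delta(k\hat r)\big)'=i\big(\dot k\sigma+k\dot r'-2kq\bar\sigma\big).
\]
Here $k$ is basic and $\dot r'$ is closed. So (\ref{limit}) gives
\begin{gather*}
\dot A'=s\,\omega_y^2,\qquad\dot G=-2k\,(\text{mean zero part of }\im p),\\
\dot B'=-2ik\,d_X(\re p)\wedge\sigma+2ik\,d_Xq\wedge\bar\sigma-d_X\theta'\wedge\omega_y.
\end{gather*}
On $W_2\oplus W_3$ we have $\theta=0$, the functions $p,q$ are constant on fibres, and $s=0$ because $\kappa\cdot d\xi=0$. Hence $L_1$ vanishes there.

By Lemma \ref{hodge}(a), an element of $W_1$ amounts to four arbitrary complex functions $p,q,s,\theta'$ of mean zero. The equations for $\dot A$ and $\dot G$ determine $s$ and $\im p$. Since $(dP\wedge\rho^{(0)})'=-d_XP\wedge\sigma$, Lemma \ref{hodge}(b) shows that the equation for $\dot B$ determines $q$, $\theta'$ and the complex function $P-2ik\re p$. So there is exactly one solution over each conformal chart. By uniqueness these solutions patch, and $L_1$ is injective on $W_1$.
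\end{proof}

\subsection{Linearisation II: deforming the weighted maximal submanifold}

On $W_2\oplus W_3$ the closed form $\dot B$ lies in $\F^2$, so we can define $L_2\dot w=([\dot B],\dot V)$.

\begin{lem}\label{two}
The map $L_2$ is injective on $W_2$. Its image contains every pair $(b\,\omega_S,t)$ with $t\in\R$ and $b:S\to\Lambda_\R$ such that the 1-form $b\cdot dH$ is exact.
\end{lem}

\begin{proof}
The $\dot r_j$ are harmonic, so $\delta\gamma_{ij}$ is constant on fibres. It therefore equals its fibre integral, which is the variation of the induced metric $g_{ij}$ under $\delta H=\xi$. By (\ref{hat}) and (\ref{limit}), $[\dot B]-\kappa\dot\beta$ and $\dot V$ are then the variations of
\[
\mathcal E=e\,\nu-d(k*dH)\quad\text{and}\quad\int_Sk\,\vol_g,\qquad\text{where }k=\vol_g/\nu,
\]
regarded as functions of the pair $(H,\nu)$.

Let $\II$ be the second fundamental form and $\mc=\Delta H$ its trace. Identify tangent vectors with their images under $dH$, so that $e=e^\perp+\nabla(e\cdot H)$. For any $(H,\nu)$,
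\[
\mathcal E=-\Big(k^2\mc-e^\perp+\tfrac12\nabla(k^2-2e\cdot H)\Big)\nu.
\]
At our solution $k^2-2e\cdot H=c$, so (\ref{wms}) says that $h\mc=e^\perp$. Let $\dot c$ be the variation of the function $k^2-2e\cdot H$. We may use $(\xi,\dot c)$ as variables in place of $(\xi,\dot\nu)$.

The normal field $k^2\mc-e^\perp$ vanishes at the solution, so its variation is normal. In an orthonormal frame, the usual formulae for a normal variation are
\begin{gather*}
\delta\vol_g=-(\mc\cdot\xi)\vol_g,\qquad(\delta\mc)^\perp=\Delta^\perp\xi+\sum(\II_{ij}\cdot\xi)\II_{ij},\\
\big(\delta(e^\perp)\big)^\perp=-\nabla^\perp_{\nabla(e\cdot H)}\xi.
\end{gather*}
With $\delta(k^2)=2h\,\mc\cdot\xi+\dot c$ and $\nabla(e\cdot H)=\frac12\nabla h$, they give
\begin{equation}\label{base}
[\dot B]=\kappa\dot\beta-\Big(\mathcal J\xi+\dot c\,\mc+\tfrac12\nabla\dot c\Big)\omega_S,\qquad\dot V=\frac12\int_S\dot c\,\omega_S,
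\end{equation}
where
\[
\mathcal J\xi=h^{1/2}\operatorname{div}(h^{1/2}\nabla^\perp\xi)+h\sum(\II_{ij}\cdot\xi)\II_{ij}+2h(\mc\cdot\xi)\mc.
\]
Let $|\cdot|^2$ be minus the intersection form on the normal bundle, which is positive definite. For $\xi|_{\partial S}=0$,
\[
\int_S(\mathcal J\xi\cdot\xi)\,\omega_S=\int_S\Big(|\nabla^\perp\xi|^2+\sum(\II_{ij}\cdot\xi)^2+2(\mc\cdot\xi)^2\Big)h^{1/2}\vol_g.
\]
This is coercive by the Kato and Poincar\'e inequalities. By Lax-Milgram and elliptic regularity, $\mathcal J$ maps the smooth normal fields vanishing on $\partial S$ bijectively onto all smooth normal fields.

Now solve $L_2\dot w=(b\,\omega_S,t)$ using (\ref{base}). The tangential part reads $d\dot c=-2b\cdot dH$, which together with $\dot V=t$ determines $\dot c$. The normal part then determines $\xi$, and the $\kappa$ part determines $\dot\beta$.
\end{proof}

\subsection{Linearisation III: the remaining terms}

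\begin{lem}\label{three}
The map $R_0$ is affine along $w^{(0)}+W_3$, and $L_2$ vanishes on $W_3$. The map $\dot w\mapsto(\dot A'',\dot B'',\dot C)$ is a bijection from $W_3$ onto the triples consisting of a closed 3-form, an exact 2-form and a 4-form of integral zero on each fibre.
\end{lem}

\begin{proof}
By Lemma \ref{algebra}, adding an element of $W_3$ does not change $k$ or $I$, and adds $\omega_S\wedge Id_Xu$ to $\hat r$. So $G_0$ and $V_0$ are unchanged. Write $\omega_S=\lambda\,dy_1\wedge dy_2$, and recall that $\beta^{(0)}=0$. The exact changes of $A_0,B_0,C_0$ are given by
\[
\begin{cases}
\dot A''=\lambda^{-1}(d_X\dot a_1\wedge\sigma_2-d_X\dot a_2\wedge\sigma_1)+d_X(\dot f+u)\wedge\omega_y,\\
\dot B''=k\,d_XId_Xu+\dot\varphi,\\
\dot C=(k\,d_XId_X\dot f+\dot\varphi)\wedge\omega_y.
\end{cases}
\]
These are linear, and $\dot B''$ is exact. By Lemma \ref{hodge}(b), prescribing $\dot A''$ determines $\dot a$ and $\dot f+u$. Next,
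\[
\dot C-\dot B''\wedge\omega_y=k\,d_XId_X(\dot f-u)\wedge\omega_y
\]
is a Poisson equation on each fibre. Its left side has integral zero, so it determines $\dot f-u$. Finally $\dot B''$ determines $\dot\varphi$.
\end{proof}

\subsection{Integrability}

The leading error always satisfies the conditions needed to apply these three lemmas.

\begin{lem}\label{obstruction}
Let $w$ be admissible, with $R(w)=O(\epsilon^n)$ for some $n\geq0$.
\begin{enumerate}
\item[(a)] $A^{(n)}$ and $B^{(n)}$ are closed, $B^{(n)}\in\F^1$, and $\int_XA^{(n)}=\int_XC^{(n)}=0$.
\item[(b)] If $B^{(n)}\equiv dP\wedge\rho^{(0)}$ for a real function $P$ of mean zero, then $P=0$.
\item[(c)] If $B^{(n)}\in\F^2$ and $[B^{(n)}]=b\,\omega_S$, then $b\cdot dH$ is exact.
\end{enumerate}
\end{lem}

\begin{proof}
The forms $A$ and $B$ are closed, $B|_X=\epsilon C$, and $\int_XC=e\cdot\kappa=0$. With (\ref{meanA}) this proves (a).

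By Lemma \ref{leray}(b), $\rho$ is exact. Hence $\M=d(\frac12\epsilon^{-2}k^2\omega^2)-F\wedge\rho$ is exact. Given a 1-form $\alpha$, define $v$ by $\iota_v\omega=\alpha$. Equivalently $\iota_v\omega^3=3\alpha\wedge\omega^2$, that is,
\begin{equation}\label{ham}
\iota_v\big(\nu\wedge\varpi^2+\tfrac\epsilon3\varpi^3\big)=\epsilon^{-1}\alpha\wedge(2\nu\wedge\varpi+\epsilon\varpi^2).
\end{equation}
So $v$ has no pole if $\alpha=O(\epsilon)$, or if $\alpha$ is a 1-form on $S$. In either case, writing $v_0=v^{(0)}$, Lemma \ref{identity} gives
\begin{equation}\label{noether}
\epsilon^nB^{(n)}\wedge\iota_{v_0}\rho^{(0)}+\M\wedge\alpha=O(\epsilon^{n+1}).
\end{equation}

For (b), take $\alpha=\epsilon\,d(\chi P)$, where $\chi\geq0$ is a function supported in the interior of $S$. By (\ref{ham}), $v_0$ is vertical and $\iota_{v_0}\omega_y=\chi\,d_XP$. Hence $\iota_{v_0}\rho^{(0)}\in\F^1$ and $dP(Jv_0)=\chi|d_XP|^2$. Integrate (\ref{noether}) over $N$. The term $\M\wedge\alpha$ drops out by Stokes' theorem, and (\ref{contract}) gives
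\[
0=\int_NdP\wedge\rho^{(0)}\wedge\iota_{v_0}\rho^{(0)}=-\frac12\int_N\chi\,|d_XP|^2\,\hat\rho^{(0)}\wedge\rho^{(0)}.
\]
As $\chi$ is arbitrary, $d_XP=0$, so $P=0$.

For (c), let $\alpha$ be any 1-form on $S$. By (\ref{ham}), $v_0$ projects to the vector field $\bar v$ with $\iota_{\bar v}\omega_S=\alpha$. Therefore
\[
\int_XB^{(n)}\wedge\iota_{v_0}\rho^{(0)}=\big(b\cdot dH(\bar v)\big)\omega_S=(b\cdot dH)\wedge\alpha.
\]
Integrating (\ref{noether}) along the fibres shows that $b\cdot dH=-\int_X\M^{(n)}$, which is exact.
\end{proof}

\subsection{The induction}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Order zero.} By Lemma \ref{leray} admissible leading terms exist, and they form a single coset of $W_3$. For any of them $G_0=V_0=0$. Since $\omega_y\wedge\sigma=0$, we have $A_0\in\F^2$. Since $(k\hat r)'=ih^{1/2}\sigma$ is closed on the fibres, $B_0\in\F^2$, and
\[
[B_0]=e\,\omega_S-d(h^{1/2}*dH)=0
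\]
by (\ref{wms}). By Lemma \ref{obstruction}(a) and Lemma \ref{three}, exactly one element $w^{(0)}$ of the coset satisfies $R_0=0$.

\textbf{Higher orders.} Suppose $R(w)=O(\epsilon^n)$ with $n\geq1$. We change $w^{(n)}$ three times, using (\ref{taylor}). Throughout, $w$ stays admissible and $R(w)=O(\epsilon^n)$, so Lemma \ref{obstruction} applies.
\begin{itemize}
\item By Lemma \ref{one}, an increment in $W_1$ achieves $G^{(n)}=0$, $A^{(n)}\equiv0$ and $B^{(n)}\equiv dP\wedge\rho^{(0)}$. By Lemma \ref{obstruction}(b), $P=0$.
\item By Lemma \ref{obstruction}(c) and Lemma \ref{two}, an increment in $W_2$ achieves $[B^{(n)}]=0$ and $V^{(n)}=0$. It preserves the previous step, since $L_1$ vanishes on $W_2$.
\item By Lemma \ref{obstruction}(a) and Lemma \ref{three}, an increment in $W_3$ removes $A^{(n)}$, $B^{(n)}$ and $C^{(n)}$. It does not change $G^{(n)}$ or $V^{(n)}$.
\end{itemize}
Now $R(w)=O(\epsilon^{n+1})$, and induction gives a solution.

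\textbf{Uniqueness.} Two admissible solutions have the same leading term. If they first differed at order $n\geq1$, the difference $\dot w\neq0$ of their coefficients would satisfy $L\dot w=0$ by (\ref{taylor}). But Lemmas \ref{one}, \ref{two} and \ref{three} show in turn that its parts in $W_1$, $W_2$ and $W_3$ vanish.
\end{proof}

\subsection{Comparison with the original formulation}\label{comparison}

\begin{rmk}
The leading terms in \cite{Li} come from the ansatz in its section 2.3, while we prescribe less. Our solution recovers that ansatz. Indeed $\hat\rho\wedge\omega=0$ gives $F\wedge\omega^2=B\wedge\omega=0$, so $F^{(0)}\wedge\omega_y=0$ on the fibres. Then $C_0=0$ forces $f^{(0)}=0$, and $A_0=0$ gives $\varpi^{(0)}\wedge\rho^{(0)}=0$. Thus $\rho^{(0)}=\sigma_1dy_1+\sigma_2dy_2$ for the horizontal distribution $\varpi^{(0)}$-orthogonal to the fibres. The closedness of $\varpi^{(0)}$ and $\rho^{(0)}$ is what characterises the distribution in \cite{Li}, where $\sigma_j$ is written $h^{1/4}\omega_j$. Finally $\M^{(0)}=0$ reads
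\[
\tfrac12dh\wedge(\varpi^{(0)})^2-F^{(0)}\wedge\rho^{(0)}=-dh^{(1)}\wedge\omega_S\wedge\varpi^{(0)},
\]
which is the remaining condition defining $d\vartheta$ there. As in the original induction, the basic parts of $\omega^{(1)}$ and $F^{(0)}$ are fixed at the next order.
\end{rmk}

\begin{rmk}
The correction terms of $\omega$ and $\rho$ are exact, as \cite{Li} requires, by (\ref{ansatz}) and Lemma \ref{leray}. The auxiliary condition of \cite[section 3.3]{Li} concerns the errors of truncations, and for a full solution it follows from the equations at the next order. Condition (G4) fixes the volume of the $G_2$-metric, and is the normalisation used in \cite[sections 3.3, 3.5, 3.7]{Li}; the list in section 3.2 there prints $h^{1/2}$ in place of $h$. Since only $d\vartheta_\epsilon$ enters the equations, uniqueness of the connection necessarily means uniqueness up to closed 1-forms.
\end{rmk}

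\end{document}
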